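\documentclass[11pt,letterpaper,leqno]{amsart}
\usepackage[letterpaper,textwidth=5.75in,textheight=8in,centering]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\proofpart}[2]{\par\addvspace{\medskipamount}\noindent\textit{Part #1. #2.}\par\nobreak\smallskip\noindent}

\begin{document}
\title[Sharp oscillation bounds with variable coefficients]{Sharp Oscillation Bounds for Delay Equations with Variable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
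We determine the sharp $\liminf$--$\limsup$ oscillation bounds for
\[
 x''(t)=p(t)x(\tau(t)),\qquad p\ge0,\qquad \int^\infty p=\infty .
\]
For nondecreasing $\tau$, let $A$ and $B$ be the lower and upper limits of
$\int_{\tau(t)}^t(s-\tau(t))p(s)\dd s$. The pairs compatible with a bounded positive solution are exactly those with
\[
 0\le A\le 2/e^2,\qquad A\le B\le 2A+2/r-1,
\]
where $r$ is the smallest positive root of $r=e^{Ar}$. Without the divergence condition we find the corresponding region for equations of every order; it does not depend on the order. We also extend the sharp curve of J.~I.~Stavroulakis for $x''(t)=x(\tau(t))$ to every order and to all coefficients satisfying a one-sided regularity condition. All three results hold, in a suitable form, for nonmonotone delayed arguments.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the delay equation of order $n\ge1$
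\begin{equation}\label{eq:n}
 (-1)^nx^{(n)}(t)=p(t)x(\tau(t)),\qquad t\ge0,
\end{equation}
and above all with its second-order case
\begin{equation}\label{eq:2}
 x''(t)=p(t)x(\tau(t)).
\end{equation}
Our standing assumptions are that $p\ge0$ is locally integrable and that $\tau$ is measurable, with $\tau(t)\le t$ and $\tau(t)\to\infty$. A solution has a locally absolutely continuous derivative of order $n-1$ and satisfies the equation almost everywhere. We call the equation \emph{nonoscillatory} if it has a bounded, eventually positive solution. Such a solution is eventually nonincreasing.

For nondecreasing $\tau$, the classical criteria involve
\begin{equation}\label{eq:F}
 F(t)=\int_{\tau(t)}^t\frac{(s-\tau(t))^{n-1}}{(n-1)!}\,p(s)\dd s .
\end{equation}
For instance, $\limsup F>1$ excludes nonoscillation of \eqref{eq:2} \cite{Gustafson,LLZ}. Further sufficient conditions in order two and higher can be found in \cite{Baculikova,DK,Koplatadze}.

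To allow arbitrary $\tau$, we use the bounded sets $E(t)=\{s\ge t:\tau(s)\le t\}$, as Chudinov does in first order \cite{Chudinov16,Chudinov22}; see also Li \cite{Li}. Put
\[
 P(t)=\int_{E(t)}\frac{(s-t)^{n-1}}{(n-1)!}\,p(s)\dd s,\qquad
 A=\liminf_{t\to\infty}P(t),\qquad B=\limsup_{t\to\infty}P(t).
\]
When $\tau$ is nondecreasing, $A$ and $B$ are also the lower and upper limits of $F$ (Lemma~\ref{lem:monotone}).

Sharp bounds on $B$ in terms of $A$ are known in two situations. For $0\le A\le1/e$, let $r$ be the smallest positive root of $r=e^{Ar}$, let $y\ge0$ solve $e^y-y=2-Ar$, and set
\begin{equation}\label{eq:kappa}
 \kappa(A)=\begin{cases}2A+2/r-1,&0\le A\le\frac12\log2,\\
 A+y/r,&\frac12\log2<A\le1/e.\end{cases}
\end{equation}

\begin{proposition}[\cite{KC,PSS}; see also \cite{KSS}]\label{prop:PSS}
Let $n=1$, let $p,\tau$ be continuous, and let $\tau$ be nondecreasing. Nonoscillation of \eqref{eq:n} implies $A\le1/e$ and $B\le\kappa(A)$. These bounds are optimal.
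\end{proposition}

\begin{proposition}[{\cite[Theorem 1.4]{S}}]\label{prop:S}
Let $p\equiv1$, let $\tau$ be nondecreasing, and let $a,b$ be the lower and upper limits of $t-\tau(t)$. Nonoscillation of \eqref{eq:2} implies $a\le2/e$ and $b\le\beta(a)$, where $\beta$ is a continuous function that decreases strictly from $\beta(0)=\sqrt2$ to $\beta(2/e)=2/e$. These bounds are optimal.
\end{proposition}

In first order a change of time removes the coefficient. In second order it does not, and Proposition~\ref{prop:S} leaves open the general equation \eqref{eq:2}, which is posed in \cite{S} under the assumption $\int^\infty p=\infty$. Our first theorem settles that case.

\begin{theorem}\label{thm:second}
Suppose that $\int^\infty t^\alpha p(t)\dd t=\infty$ for some $\alpha<1$. If \eqref{eq:2} is nonoscillatory, then
\[
 A\le2/e^2,\qquad B\le\kappa(A)=2A+2/r-1 .
\]
By Theorem~\ref{thm:sharp2}, every pair $0\le A\le B$ satisfying these bounds occurs, with $\int^\infty p=\infty$ and nondecreasing $\tau$.
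\end{theorem}

If nothing is assumed about $p$, the answer is the same in all orders.

\begin{theorem}\label{thm:all}
Let $n\ge1$. If \eqref{eq:n} is nonoscillatory, then
\[
 A\le1/e,\qquad B\le\kappa(A).
\]
By Theorem~\ref{thm:sharp}, for each $n$ every pair $0\le A\le B$ satisfying these bounds occurs, with nondecreasing $\tau$.
\end{theorem}

The examples for $n=2$ have $\int^\infty tp(t)\dd t=\infty$, so $\alpha=1$ cannot be admitted in Theorem~\ref{thm:second}.

In the setting of Proposition~\ref{prop:S} one has $A=a^2/2$ and $B=b^2/2$. Thus the autonomous threshold $2/e^2$ survives for all coefficients with divergent integral, but the curve $\beta$ does not. At $A=2/e^2\approx0.271$, a constant coefficient forces $B=A$, whereas a variable one permits $B=\kappa(A)\approx0.873$. The third theorem gives a class of coefficients for which $\beta$ persists, and its analogue in every order. For $\gamma\ge0$, set
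\begin{equation}\label{eq:Pi}
 \Pi(\lambda)=\prod_{j=0}^{n-1}(\lambda+j\gamma),\qquad
 a_*=\max_{\lambda>0}\frac{\log\Pi(\lambda)}{\lambda}.
\end{equation}

\begin{theorem}\label{thm:regular}
For $n\ge1$ and $\gamma\ge0$ there is a continuous strictly decreasing function $\beta_{n,\gamma}$ on $[0,a_*]$, with $\beta_{n,\gamma}(a_*)=a_*$, that has the following property. Suppose that $p\ge\ell^{-n}$, where $\ell>0$ is locally absolutely continuous and $\operatorname*{ess\,lim\,sup}_{t\to\infty}\ell'(t)\le\gamma$. Let $a,b$ be the lower and upper limits of
\[
 d(t)=\int_{E(t)}\frac{\dd s}{\ell(s)}.
\]
If \eqref{eq:n} is nonoscillatory, then
\[
 a\le a_*,\qquad b\le\beta_{n,\gamma}(a).
\]
By Theorem~\ref{thm:sharp}, every pair $0\le a\le b$ satisfying these bounds occurs, with $\ell(t)=1+\gamma t$, $p=\ell^{-n}$ and nondecreasing $\tau$.
\end{theorem}

For $\gamma=0$ we have $a_*=n/e$ and $\beta_{n,0}(0)=(n!)^{1/n}$, and Proposition~\ref{prop:explicit} gives explicit equations for the curve. With $\ell=p^{-1/n}$, this case covers positive, nondecreasing, locally absolutely continuous coefficients and the powers $(1+t)^\delta$, $\delta>-n$. Proposition~\ref{prop:S} is the special case $n=2$, $\gamma=0$, $p\equiv\ell\equiv1$, $\tau$ nondecreasing; in particular $\beta_{2,0}=\beta$.

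Section~\ref{sec:clock} proves Theorems~\ref{thm:all} and~\ref{thm:regular}. The extremal profile, its residue expansion and the gliding-hump construction used there are those of \cite{S}, adapted to a family of kernels. The additional ingredient is a rearrangement of the equation along the level sets of the solution, followed by a change of clock. Section~\ref{sec:second} proves Theorem~\ref{thm:second} by a different method: we test the equation against a solution of an advanced equation, and bound the growth of that solution by an energy estimate. Neither proposition above is used in the proofs.

\section{The \texorpdfstring{$\liminf$--$\limsup$}{liminf--limsup} boundary via a change of clock}\label{sec:clock}

\subsection{The integral inequality}

\begin{lemma}\label{lem:monotone}
If $\tau$ is nondecreasing, then $P$ and $F$ have the same lower limit and the same upper limit at infinity. The same is true of $d(t)$ and $\int_{\tau(t)}^t\dd s/\ell(s)$.
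\end{lemma}

\begin{proof}
The function $I(v,t)=\int_v^t\frac{(s-v)^{n-1}}{(n-1)!}p(s)\dd s$, $v\le t$, is continuous, nonincreasing in $v$ and nondecreasing in $t$. With $S(v)=\sup E(v)$ we have $P(v)=I(v,S(v))$ and $F(t)=I(\tau(t),t)$. Moreover, $\tau(t)\le v$ for $t<S(v)$ and $\tau(t)>v$ for $t>S(v)$. Hence
\begin{align*}
 F(t)&\le P(\tau(t)),& P(v)&\le\liminf_{t\uparrow S(v)}F(t),\\
 F(t)&\ge\limsup_{v\uparrow\tau(t)}P(v),& P(v)&\ge\limsup_{t\downarrow S(v)}F(t).
\end{align*}
The first row identifies the upper limits and the second the lower limits. The last assertion is the case $n=1$, $p=1/\ell$.
\end{proof}

\begin{lemma}\label{lem:integral}
Let $x$ be a bounded, eventually positive solution of \eqref{eq:n}. Then $x$ is eventually nonincreasing, and for large $t$,
\begin{equation}\label{eq:integral}
 x(t)-x(\infty)=\int_t^\infty\frac{(s-t)^{n-1}}{(n-1)!}\,p(s)x(\tau(s))\dd s .
\end{equation}
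For all large $T$, the measure $\mu=-\mathrm dx$ on $[T,\infty)$ satisfies
\begin{equation}\label{eq:layer}
 \mu([t,\infty))\ge\int_T^\infty M(t,v)\dd\mu(v),\qquad t\ge T,
\end{equation}
where
\[
 M(t,v)=\int_{\{s>t:\ \tau(s)\le v\}}\frac{(s-t)^{n-1}}{(n-1)!}\,p(s)\dd s .
\]
Unless $p$ vanishes almost everywhere on a half-line, $\mu([t,\infty))>0$ for all $t\ge T$.
\end{lemma}

\begin{proof}
Since $x^{(n)}$ eventually keeps its sign, each $x^{(j)}$ with $j<n$ is eventually monotone. Boundedness of $x$ forces $x^{(j)}\to0$ for $1\le j<n$. Integrating $n$ times gives \eqref{eq:integral}, and with it the monotonicity and the last assertion. For large $T$ and $s\ge T$ we have $x(\tau(s))\ge\mu\{v\ge T:v\ge\tau(s)\}$. Insert this in \eqref{eq:integral} and apply Tonelli's theorem.
\end{proof}

\subsection{The extremal profile}

Fix $n\ge1$ and $\gamma\ge0$. Let $K(v)=0$ for $v\le0$, and put
\[
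 K(v)=\frac1{(n-1)!}\Bigl(\int_0^ve^{-\gamma y}\dd y\Bigr)^{n-1}\quad(v>0),
 \qquad H(v)=\int_{-\infty}^vK(y)\dd y .
\]
The kernel $K$ is nondecreasing, so $H$ is convex and unbounded. For $n=1$, $H(v)=v_+$. Define
\[
 (\mathsf Tf)(t)=\int_t^\infty K(u-t)f(u)\dd u,\qquad (\mathsf S_af)(t)=f(t-a).
\]
Euler's beta integral (the gamma integral if $\gamma=0$) gives $\int_0^\infty K(v)e^{-\lambda v}\dd v=1/\Pi(\lambda)$. Let $\lambda_*$ attain the maximum in \eqref{eq:Pi}, so that $e^{\lambda_*a}<\Pi(\lambda_*)$ for $a<a_*$.

\begin{definition}[cf.\ \cite{S}]
For $0\le a<a_*$ and $b\ge a$, let $\mathsf W=\mathsf T\one_{[a,b]^c}\mathsf S_a$, $g=\mathsf T\one_{[a,b]}$, and
\[
 \Phi_{a,b}=\sum_{j=0}^\infty\mathsf W^jg,\qquad \mathcal E(a,b)=\Phi_{a,b}(0).
\]
Let $\sigma_{a,b}(u)=0$ for $u\in[a,b]$ and $\sigma_{a,b}(u)=u-a$ otherwise.
\end{definition}

Note that $\mathsf T(z\circ\sigma_{a,b})=\mathsf Wz+z(0)g$.

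\begin{lemma}\label{lem:profile}
The function $\Phi_{a,b}(t)$ is continuous in $(a,b,t)$, and
\begin{equation}\label{eq:profile}
 \Phi_{a,b}=\mathsf T\bigl(\one_{[a,b]^c}\mathsf S_a\Phi_{a,b}+\one_{[a,b]}\bigr).
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\lambda>0$ and $e^{\lambda a}<\Pi(\lambda)$, there are $C,\delta>0$ such that $\Phi_{a,b'}(t)\le Ce^{-\lambda t-\delta|t|}$ for all $t\in\mathbb R$ and $b'\in[a,b]$.
\item $\Phi_{a,b}$ is nonincreasing. If $b>a$, it is positive on $(-\infty,b)$. If $b>a>0$, it is positive and strictly decreasing on $\mathbb R$.
\item $\mathcal E(a,a)=0$ and $\mathcal E(0,b)=H(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $\one_{[a,b]}(u)\le e^{\lambda(b-u)}$ we obtain
\[
 0\le\mathsf W^jg(t)\le\Bigl(\frac{e^{\lambda a}}{\Pi(\lambda)}\Bigr)^j\frac{e^{\lambda(b-t)}}{\Pi(\lambda)} .
\]
With $\lambda=\lambda_*$ this gives locally uniform convergence in $(a,b,t)$, and \eqref{eq:profile}. Each term is continuous by induction and dominated convergence. Using the same bound with $\lambda\pm\delta$ in place of $\lambda$ gives (i).

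Since $K$ is nondecreasing, $\mathsf T$ maps nonnegative functions to nonincreasing ones, and positive functions to strictly decreasing ones. If $b>a$, then $g>0$ on $(-\infty,b)$. By \eqref{eq:profile}, positivity on $(-\infty,c)$ implies positivity on $(-\infty,c+a)$. This proves (ii). Finally, $g=0$ if $b=a$. If $a=0$, then $g$ vanishes on $[b,\infty)$, so $\mathsf W^jg$ vanishes on $[0,\infty)$ for $j\ge1$.
\end{proof}

We also need the resolvent kernel. With $K^{*m}$ denoting convolution powers,
\begin{equation}\label{eq:G}
 \sum_{j\ge0}(\mathsf{TS}_a)^j\mathsf Tf(t)=\int G_a(u-t)f(u)\dd u,\qquad
 G_a(v)=\sum_{j\ge0}K^{*(j+1)}(v+ja).
\end{equation}

\subsection{The critical curve}

\begin{proposition}\label{prop:curve}
There is a continuous strictly decreasing function $\beta_{n,\gamma}$ on $[0,a_*]$, with $H(\beta_{n,\gamma}(0))=1$ and $\beta_{n,\gamma}(a_*)=a_*$, such that $\mathcal E(a,b)-1$ has the sign of $b-\beta_{n,\gamma}(a)$ whenever $0\le a<a_*$ and $b\ge a$.
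\end{proposition}

\begin{proof}
\proofpart{I}{The curve on $[0,a_*)$}
Suppose that $b>a$ and $\mathcal E(a,b)\le1$. Then $z=\Phi_{a,b}$ satisfies $z(0)>0$ and $z\ge\mathsf T(z\circ\sigma_{a,b})$. Since $\sigma_{a,b}\le0$ on $[0,b]$, evaluation at zero gives $H(b)\le1$. We claim also that
\begin{equation}\label{eq:strict}
 \mathcal E(a_1,b_1)<1\quad\text{if }0\le a_1\le a,\quad a_1\le b_1\le b,\quad(a_1,b_1)\ne(a,b).
\end{equation}
For $a=0$ this follows from Lemma~\ref{lem:profile}(iii). Let $a>0$. We have $\sigma_{a,b}\le\sigma_{a_1,b_1}$, strictly on $(b,\infty)$ if $a_1<a$, and strictly on $(b_1,b)$ if $a_1=a$. Hence $h=\mathsf T(z\circ\sigma_{a,b}-z\circ\sigma_{a_1,b_1})$ satisfies $h\ge0$ and $h(0)>0$. Iterating $z\ge\mathsf T(z\circ\sigma_{a_1,b_1})+h$ gives $z\ge z(0)\Phi_{a_1,b_1}+h$, and \eqref{eq:strict} follows at $t=0$.

For fixed $a$, the continuous function $\mathcal E(a,\cdot)$ starts at zero and eventually exceeds one. By \eqref{eq:strict}, it equals one at exactly one point $\beta_{n,\gamma}(a)>a$, and $\beta_{n,\gamma}$ is strictly decreasing. The asserted sign property follows. Together with the joint continuity of $\mathcal E$, it gives continuity of $\beta_{n,\gamma}$.

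\proofpart{II}{The endpoint $a_*$}
The limit $b_*=\beta_{n,\gamma}(a_*-)$ is at least $a_*$. Suppose that $b_*>a_*$, and fix a nondegenerate compact interval $J\subset(a_*,b_*)$. For $a<a_*$, put $b=\beta_{n,\gamma}(a)$ and $z=\Phi_{a,b}$. Then $z(0)=1$, and for $0\le v\le b$,
\[
 1-z(v)=\int_0^\infty[K(u)-K(u-v)]\,z(\sigma_{a,b}(u))\dd u\ge H(b)-H(b-v)\ge H(v).
\]
Thus $z=\mathsf{TS}_az+\mathsf Tf$, where $f=\one_{[a,b]}(1-\mathsf S_az)$ is nonnegative and is at least $H(\min J-a_*)>0$ on $J$. Iteration and \eqref{eq:G} give $\int G_af\le1$. So $\int_JG_a$ is bounded as $a\uparrow a_*$. Each term of the series for $\int_JG_a$ is continuous in $a$, and therefore $\int_JG_{a_*}<\infty$.

Now $k(v)=\Pi(\lambda_*)e^{-\lambda_*v}K(v)$ is a probability density. Its mean is $\Pi'(\lambda_*)/\Pi(\lambda_*)$, which equals $a_*$ because $\lambda_*$ is a critical point in \eqref{eq:Pi}. Since $\Pi(\lambda_*)=e^{\lambda_*a_*}$,
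\[
 G_{a_*}(u)=e^{\lambda_*(u-a_*)}\sum_{m\ge1}k^{*m}(u-a_*+ma_*).
\]
Hence $\int_JG_{a_*}$ is at least the expected number of visits to $J-a_*$ of the random walk with step density $k(\cdot+a_*)$. By the Chung--Fuchs theorem \cite{CF}, a random walk on $\mathbb R$ whose steps have a density and mean zero almost surely visits every open interval infinitely often. This is a contradiction, so $b_*=a_*$.
\end{proof}

For $\gamma=0$ the curve can be computed from finitely many characteristic roots. We write $[z^n]$ for the $n$th Taylor coefficient at zero. The case $n=2$ of the next result is in \cite{S}.

\begin{proposition}\label{prop:explicit}
Let $\gamma=0$ and $0<a<n/e$. The function $z^n-e^{az}$ has exactly $n$ zeros $z_1,\dots,z_n$ in $|z|<n/a$, all simple. Put $Q(z)=\prod_k(z-z_k)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For $a<b\le2a$, the equality $b=\beta_{n,0}(a)$ holds if and only if
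\[
 \det\Bigl(\delta_{km}+\frac{z_k}{n-az_k}\int_0^{b-a}e^{z_kv}(e^{-z_mv}-1)\dd v\Bigr)_{k,m=1}^n=0 .
\]
\item For $b\ge2a$, the equality $b=\beta_{n,0}(a)$ holds if and only if
\[
 [z^n]\bigl\{e^{(b-2a)z}Q(z)^2\bigr\}=-Q(0)^2 .
\]
\end{enumerate}
In particular, $\beta_{1,0}=\kappa$.
\end{proposition}

\begin{proof}
On $|z|=n/a$ we have $|e^{az}|\le e^n<|z|^n$, so Rouch\'e's theorem counts the zeros. A multiple zero would have to equal $n/a$. Expanding geometrically on this circle gives, for $v>0$,
\begin{equation}\label{eq:residue}
 G_a(v)=\frac1{2\pi i}\oint\frac{e^{zv}\dd z}{z^n-e^{az}}=\sum_k\frac{e^{z_kv}}{z_k^{n-1}(n-az_k)} .
\end{equation}
Both $\mathsf{TS}_a$ and $\mathsf W$ are contractions for the norm $\sup_te^{nt/a}|\psi(t)|$. Write $\Phi=\Phi_{a,b}$. For $\psi$ of finite norm and $c\in\mathbb C$, \eqref{eq:G} therefore shows that
\begin{equation}\label{eq:unique}
 \psi(t)=\int_a^bG_a(u-t)[c-\psi(u-a)]\dd u\ \text{ on }\mathbb R
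 \quad\Longleftrightarrow\quad\psi=c\Phi .
\end{equation}
In particular, $\Phi$ is a linear combination of the $e^{-z_kt}$ on $(-\infty,a]$.

(i) For $h(t)=\sum_mc_me^{-z_mt}$, put $\psi(t)=\int_a^bG_a(u-t)[h(0)-h(u-a)]\dd u$, which has finite norm. By \eqref{eq:residue}, $\psi=h$ on $(-\infty,a]$ exactly when $(c_m)$ is in the kernel of the stated matrix. Since $b-a\le a$, a nonzero kernel vector gives $\psi=h(0)\Phi\ne0$ by \eqref{eq:unique}, whence $\Phi(0)=1$. Conversely, if $\Phi(0)=1$, the coefficients of $\Phi$ form a nonzero kernel vector.

(ii) The function $\Phi$ is $C^{n-1}$, and $(-1)^n\Phi^{(n)}$ equals $1$ on $(a,b)$ and $\Phi(\cdot-a)$ outside $[a,b]$. So on $[0,b-a]$ the function $\Phi(b-y)$ agrees with a polynomial $\pi(y)$ with $\pi^{(n)}=1$. Multiply the equation by $e^{z_k(t-b)}$ and integrate by parts over $(b,\infty)$; this is legitimate because $\Phi$ and its derivatives are $O(e^{-nt/a})$. As $z_k^n=e^{az_k}$ and $a\le b-a$, the result is
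\[
 \sum_{j<n}\pi^{(j)}(0)z_k^{n-1-j}=z_k^n\int_0^ae^{-z_ky}\pi(y)\dd y,
 \quad\text{that is,}\quad
 \sum_{j=0}^n\pi^{(j)}(a)z_k^{n-j}=z_k^n .
\]
Hence $\sum_j\pi^{(j)}(a)z^{n-j}=z^n+Q(z)/Q(0)$, since the two polynomials agree at $0,z_1,\dots,z_n$. Taylor's formula gives $\pi(a+c)=1+[z^n]\{e^{cz}Q(z)\}/Q(0)$.

Let $\partial$ denote differentiation. On $(-\infty,a)$ we have $Q(-\partial)\Phi=0$, and $z^n-Q(z)$ has degree less than $n$. Thus
\begin{align*}
 \Phi(0)&=(-\partial)^n\Phi(a-)=\bigl(\partial^n-Q(\partial)\bigr)\pi(b-a)\\
 &=1-Q(0)-[z^n]\{e^{(b-2a)z}Q(z)^2\}/Q(0),
\end{align*}
which proves (ii).

For $n=1$ we have $z_1=r$, the smallest positive root of $r=e^{ar}$. The last formula reads $\mathcal E(a,b)=r(b-2a+1)-1$. So $\beta_{1,0}(a)\ge2a$ exactly when $r\le2$, that is, $a\le\frac12\log2$, and then $\beta_{1,0}(a)=2a+2/r-1$. Otherwise (i) gives $e^y-y=2-ar$ for $y=r(b-a)$. This is \eqref{eq:kappa}, and the endpoint values also agree.
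\end{proof}

\subsection{Proof of the oscillation bounds}

Both bounds follow from one comparison principle, applied with two different clocks $\varphi$.

\begin{proposition}\label{prop:clock}
Let $\mu$ be a finite positive measure on $[T,\infty)$ with unbounded support. Let $\varphi,D:[T,\infty)\to\mathbb R$ be nondecreasing, with $\varphi$ continuous and unbounded. Suppose that
\begin{equation}\label{eq:clock}
 \mu([t,\infty))\ge\int H\bigl(D(v)-\varphi(t)\bigr)\dd\mu(v),\qquad t\ge T.
\end{equation}
If $0\le a<a_*$ and $D-\varphi\ge a$ on $[T,\infty)$, then $\limsup_{v\to\infty}(D-\varphi)(v)\le\beta_{n,\gamma}(a)$.
\end{proposition}

\begin{proof}
It suffices to show that $\mathcal E(a,b)\le1$ whenever $a\le b<\limsup(D-\varphi)$. Fix $N$. Choose $v_0$ and $\xi_0$ with
\[
 \varphi(T)+Na\le\varphi(v_0)<\xi_0\le D(v_0)-b,
\]
and put $y(\xi)=\mu\{v:\varphi(v)\ge\xi_0+\xi\}>0$. For $\xi\ge-Na$, apply \eqref{eq:clock} at the least $t$ with $\varphi(t)=\xi_0+\xi$. Tonelli's theorem gives
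\[
 y(\xi)\ge\int_\xi^\infty K(u-\xi)\,\mu\{v:D(v)\ge\xi_0+u\}\dd u .
\]
The measure in the integrand is at least $y(u-a)$, because $D\ge\varphi+a$. For $u\le b$ it is also at least $y(0)$, because $\varphi(v)\ge\xi_0$ implies $v>v_0$ and hence $D(v)\ge\xi_0+b$. Therefore $y\ge\mathsf Wy+y(0)g$ on $[-Na,\infty)$. By induction,
\[
 y\ge y(0)\sum_{j=0}^m\mathsf W^jg\quad\text{on }[-(N-m)a,\infty),\qquad0\le m\le N.
\]
Thus $\sum_{j\le N}\mathsf W^jg(0)\le1$, and $N$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We may assume that $p$ does not vanish almost everywhere on a half-line. Fix $a_0\in[0,1/e)$ with $a_0<A$ or $a_0=0$. Take $T,\mu$ as in Lemma~\ref{lem:integral}, with $P\ge a_0$ on $[T,\infty)$.

Define a measure $\mathfrak m$ on pairs $(u,s)$. For $n\ge2$, let
\[
 \mathrm d\mathfrak m=\one_{\{T<u<s,\ \tau(s)\le u\}}\frac{(s-u)^{n-2}}{(n-2)!}\,p(s)\dd u\dd s .
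\]
For $n=1$, let $\mathfrak m$ be the measure $\one_{\{s>T\}}p(s)\dd s$ placed on the diagonal $u=s$. Set
\[
 \varphi(t)=\mathfrak m\{u\le t\},\qquad D(v)=\mathfrak m\{\tau(s)\le v\}.
\]
Both functions are nondecreasing, and finite because $\tau(s)\to\infty$; also $\varphi$ is continuous. Integration in $u$ gives
\[
 \mathfrak m\{u>v,\ \tau(s)\le v\}=P(v),\qquad
 \mathfrak m\{u>t,\ \tau(s)\le v\}\le M(t,v).
\]
Since $\tau(s)\le u$ holds $\mathfrak m$-almost everywhere, the first identity shows that $D=\varphi+P$. The second shows that $M(t,v)\ge(D(v)-\varphi(t))_+$.

If $\varphi$ is bounded, then $P(v)\le\mathfrak m\{u>v\}\to0$ and $A=B=0$. Otherwise \eqref{eq:layer} gives \eqref{eq:clock} for the \emph{first-order} kernel. Propositions~\ref{prop:clock} and~\ref{prop:explicit} yield $B\le\kappa(a_0)$. Letting $a_0\to\min\{A,1/e\}$, we get $B\le\kappa(\min\{A,1/e\})$. As $A\le B$ and $\kappa(1/e)=1/e$, this also excludes $A>1/e$.
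\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Fix $a_0\in[0,a_*)$ with $a_0<a$ or $a_0=0$, and fix $\gamma'>\gamma$. Let $\widetilde K,\widetilde H,\widetilde{\mathcal E}$ correspond to $\gamma'$; note that $a_*$ is nondecreasing in $\gamma$. Take $T,\mu$ as in Lemma~\ref{lem:integral}, with $d\ge a_0$ and $\ell'\le\gamma'$ on $[T,\infty)$. Set
\[
 \varphi(t)=\int_T^t\frac{\dd s}{\ell(s)},\qquad
 D(v)=\int_{\{s>T:\ \tau(s)\le v\}}\frac{\dd s}{\ell(s)}=\varphi(v)+d(v).
\]
The clock $\varphi$ is unbounded because $\ell$ grows at most linearly. From $(\log\ell)'\le\gamma'\varphi'$ we get $\ell(u)\ge\ell(s)e^{-\gamma'(\varphi(s)-\varphi(u))}$ for $T\le u\le s$. Inserting this in $s-t=\int_t^s\ell\dd\varphi$ gives
\begin{equation}\label{eq:kernel}
 \frac{(s-t)^{n-1}}{(n-1)!}\,p(s)\ge\widetilde K\bigl(\varphi(s)-\varphi(t)\bigr)\varphi'(s),\qquad T\le t<s.
\end{equation}
The set $\{s>t:\tau(s)\le v\}$ has $\mathrm d\varphi$-measure at least $D(v)-\varphi(t)$. Since $\widetilde K$ is nondecreasing, the integral of the right side of \eqref{eq:kernel} over a set of given measure is smallest for an interval starting at $t$. Hence $M(t,v)\ge\widetilde H(D(v)-\varphi(t))$, and Proposition~\ref{prop:clock} gives $b\le\beta_{n,\gamma'}(a_0)$.

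As $\gamma'\downarrow\gamma$, the kernels $\widetilde K$ increase to $K$, so $\widetilde{\mathcal E}\to\mathcal E$ by monotone convergence. If $b_0>\beta_{n,\gamma}(a_0)$, then $\widetilde{\mathcal E}(a_0,b_0)>1$ for some $\gamma'>\gamma$, and thus $b<b_0$. Therefore $b\le\beta_{n,\gamma}(a_0)$. Let $a_0\to\min\{a,a_*\}$ and conclude as in the preceding proof.
\end{proof}

\subsection{Sharpness}

The next lemma is of a familiar type, cf.\ \cite{Philos}. We prove it because our delays may vanish.

\begin{lemma}\label{lem:super}
Let $p>0$ and $0\le\tau(t)\le t$ on $[0,\infty)$. Suppose that a positive, continuous, nonincreasing function $Z$ satisfies
\[
 Z(t)\ge\int_t^\infty\frac{(s-t)^{n-1}}{(n-1)!}\,p(s)Z(\tau(s))\dd s,\qquad t\ge0.
\]
Then \eqref{eq:n} has a positive strictly decreasing solution on $[0,\infty)$.
\end{lemma}

\begin{proof}
For $m\in\mathbb N$, let $\mathsf L_mf(t)=\int_t^m\frac{(s-t)^{n-1}}{(n-1)!}p(s)f(\tau(s))\dd s$ on $C[0,m]$. The omitted tail gives $\mathsf L_mZ\le Z-\delta_m$ with a constant $\delta_m>0$. So $\mathsf L_m$ is a contraction for the norm $\max|f|/Z$.

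Put $y_m=\sum_{j\ge0}\mathsf L_m^j1$ and $x_m=y_m/y_m(0)$. Then $x_m$ solves \eqref{eq:n} on $[0,m]$, with $x_m(0)=1$ and $(-1)^jx_m^{(j)}\ge0$ for $0\le j\le n$. Taylor's formula at $1$ gives $\sum_{j<n}|x_m^{(j)}(1)|/j!\le1$, and also $|x_m^{(n)}|\le p$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^{n-1}_{\rm loc}$ to a nonnegative nonincreasing solution $x$ with $x(0)=1$.

If $x$ had a zero, it would vanish on some $[m,\infty)$. Then $x=\mathsf L_mx$ on $[0,m]$, forcing $x(0)=0$. So $x>0$. Since $x^{(n)}\ne0$ almost everywhere, $x$ is strictly decreasing.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $n\ge1$. In each of the following cases there is a nondecreasing delayed argument with the given data for which \eqref{eq:n} has a positive strictly decreasing solution.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\gamma\ge0$, $\ell(t)=1+\gamma t$, $p=\ell^{-n}$, $0\le a\le a_*$ and $a\le b\le\beta_{n,\gamma}(a)$.
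\item $p(t)=\dfrac{(n-1)!}{(t+e)^n\log(t+e)}$, $0\le A\le1/e$ and $A\le B\le\kappa(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\proofpart{I}{A supersolution in the clock variable}
Let $a,b$ be as in (i). We construct a nondecreasing $\sigma(\xi)\le\xi$, such that $\xi-\sigma(\xi)$ has lower limit $a$ and upper limit $b$, and a positive continuous nonincreasing $Z$ with $Z\ge\mathsf T(Z\circ\sigma)$. If $b=a$, take $\sigma(\xi)=\xi-a$ and $Z(\xi)=e^{-\lambda_*\xi}$.

If $b>a$, then $a<a_*$, and we follow the gliding-hump argument of \cite{S}. Choose $b_j\in(a,b)$ tending to $b$, and put $\varepsilon_j=1-\mathcal E(a,b_j)>0$. Take $C,\delta$ from Lemma~\ref{lem:profile}(i) with $\lambda=\lambda_*$. Choose $T_j>0$ with $T_{j+1}>T_j+b+1$ and
\[
 Ce^{-\delta|T_i-T_j|}\le2^{-i}\varepsilon_j\qquad(i\ne j,\ i,j\ge1).
\]
Let $\sigma=T_j$ on $I_j=[T_j+a,T_j+b_j]$, and $\sigma(\xi)=\xi-a$ outside $I=\bigcup_jI_j$. With $c_j=e^{-\lambda_*T_j}$, set
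\[
 Z(\xi)=\sum_jc_j\Phi_{a,b_j}(\xi-T_j).
\]
The series converges locally uniformly, $Z>0$, and
\[
 Z(T_j)\le c_j\Bigl(1-\varepsilon_j+\sum_{i\ne j}Ce^{-\delta|T_i-T_j|}\Bigr)\le c_j .
\]
Summing the translates of \eqref{eq:profile} now gives
\[
 Z\ge\mathsf T\Bigl(\one_{I^c}\mathsf S_aZ+\sum_jc_j\one_{I_j}\Bigr)\ge\mathsf T(Z\circ\sigma).
\]
This inequality persists when $\sigma$ is replaced by $\sigma_+=\max\{\sigma,0\}$.

\proofpart{II}{Return to the original time}
For (i), put $\varphi(t)=\int_0^t\dd s/\ell(s)$ and $\tau=\varphi^{-1}\circ\sigma_+\circ\varphi$. For this $\ell$, \eqref{eq:kernel} is an equality with $K$ in place of $\widetilde K$. So Lemma~\ref{lem:super} applies to $Z\circ\varphi$. The data are $a,b$ by Lemma~\ref{lem:monotone}.

For (ii), take $\sigma,Z$ from Part I for the first-order kernel, with $(a,b)=(A,B)$. Put $\varphi(t)=\log\log(t+e)$ and $\tau=\varphi^{-1}\circ\sigma_+\circ\varphi$. With $\xi=\varphi(t)$ and $\eta=\varphi(s)$,
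\[
 \frac{(s-t)^{n-1}}{(n-1)!}\,p(s)\dd s=\bigl(1-\exp(e^\xi-e^\eta)\bigr)^{n-1}\dd\eta\le\dd\eta .
\]
So Lemma~\ref{lem:super} applies to $Z\circ\varphi$ again. Since $e^\eta-e^\sigma\ge e^\sigma(\eta-\sigma)$, for large $t$ we have
\[
 0\le\xi-\sigma(\xi)-F(t)\le(n-1)\int_0^\infty\exp(-e^{\sigma(\xi)}y)\dd y=(n-1)e^{-\sigma(\xi)}\longrightarrow0 .
\]
By Lemma~\ref{lem:monotone}, the data are $A,B$.
\end{proof}

\section{The second-order threshold via an advanced equation}\label{sec:second}

Throughout this section $n=2$.

\subsection{A decay estimate}

We show that $A>2/e^2$ prevents solutions from decaying faster than a power of $t$. Testing against a solution of an advanced equation is in the spirit of Domshlak's Sturmian comparison method \cite{BD}. Here the advanced equation is built from the level sets of the unknown solution.

\begin{proposition}\label{prop:decay}
Suppose that $A>2/e^2$, and let $x$ be an eventually positive solution of \eqref{eq:2} tending to zero. Then $-x'(t)/x(t)=O(1/t)$ as $t\to\infty$.
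\end{proposition}

\begin{proof}
\proofpart{I}{The test measure}
Choose $\eta\in(0,1)$ and a large $T$ such that $P\ge2e^{-2}+2\eta$ on $[T,\infty)$, and such that $x$ is positive and nonincreasing on a half-line containing $\tau([T,\infty))$. Normalize $x(T)=1$. On $[T,\infty)$ we have $-x'(t)=\int_t^\infty p(s)x(\tau(s))\dd s>0$. Hence $x(t(u))=e^{-u}$ defines a $C^1$ diffeomorphism $t:[0,\infty)\to[T,\infty)$. By convexity of $x$,
\begin{equation}\label{eq:convex}
 e^ut'(u)=1/|x'(t(u))|\quad\text{is nondecreasing.}
\end{equation}

Fix $L>0$ with $e^{-\eta L}\le\eta/2$, and put $\theta=2-\eta$. Let $W\ge2$ be arbitrary, and set
\[
 V=W+2+L,\qquad U(w)=w+2+\eta\,(w-W-2)_+\quad(0\le w\le V).
\]
We define a measure $\nu=f(v)\dd v+\delta_V$ on $[0,V]$ by the equation
\begin{equation}\label{eq:adjoint}
 f(w)=\frac{N(t(U(w)),w)}{t(U(w))-t(w)},\qquad
 N(s,w):=\int_{[w,V]}(s-t(v))_+\dd\nu(v).
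\end{equation}
This is a backward Volterra equation for $f$ whose kernel and forcing are continuous with values in $[0,1]$. It has a unique continuous solution $f\ge0$. Since $f(w)\le\nu([w,V])$, Gr\"onwall's inequality gives
\begin{equation}\label{eq:gronwall}
 1\le\nu([w,V])\le e^{V-w}.
\end{equation}

\proofpart{II}{The dual inequality}
Fix $v_0\in[0,W]$. We claim that
\begin{equation}\label{eq:dual}
 \eta\,\nu([v_0+\theta,V])\le\nu([v_0,v_0+\theta)).
\end{equation}
For $s\ge t(v_0)$, put $\Psi(s)=\max_{v_0\le w\le V}e^wN(s,w)$. This function is convex and nondecreasing, and $\Psi(t(v_0))=0$.

Given $s$, let $w$ be the least number $w\ge v_0$ with $t(w)\ge\tau(s)$. Then $x(\tau(s))\ge e^{-w}$, so $p(s)\le e^wx''(s)$. Also, for $v\ge v_0$, the condition $s\in E(t(v))$ requires $v\ge w$. Two applications of Tonelli's theorem therefore give
\begin{equation}\label{eq:test}
 \int_{[v_0,V]}P(t(v))\dd\nu(v)\le\int_{t(v_0)}^\infty\Psi(s)x''(s)\dd s
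 =\int_{v_0}^\infty\Psi'(t(u))e^{-u}\dd u .
\end{equation}

We next locate the maximum defining $\Psi$. We have
\[
 \partial_w\bigl(e^wN(s,w)\bigr)=e^w\bigl[N(s,w)-(s-t(w))_+f(w)\bigr].
\]
This vanishes for $s\le t(w)$. For $s>t(w)$, the quotient $N(s,w)/(s-t(w))$ is nondecreasing in $s$, and by \eqref{eq:adjoint} it equals $f(w)$ at $s=t(U(w))$. So for $s=t(u)$ the derivative is nonnegative when $U(w)\le u$ and nonpositive when $U(w)\ge u$. The maximum is thus attained at
\[
 \omega(u)=\begin{cases}v_0,&v_0\le u\le U(v_0)=v_0+2,\\
 U^{-1}(u),&U(v_0)\le u\le U(V),\\ V,&u\ge U(V).\end{cases}
\]
The function $e^{\omega(u)}N(\cdot,\omega(u))$ touches $\Psi$ from below at $t(u)$. Hence $\Psi'(t(u))=e^{\omega(u)}\nu([\omega(u),u])$ for almost every $u$, and \eqref{eq:test} becomes
\begin{equation}\label{eq:P1}
 \int_{[v_0,V]}P(t(v))\dd\nu(v)\le\int_{[v_0,V]}P_1(v)\dd\nu(v),\qquad
 P_1(v)=\int_{\{u\ge v:\ \omega(u)\le v\}}e^{\omega(u)-u}\dd u .
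\end{equation}
The range of the last integral is $[v,U(v)]$ if $v<V$, and $[V,\infty)$ if $v=V$.

Always $P_1(v)\le\int_v^\infty e^{v-u}\dd u=1$. If $v_0+\theta\le v\le v_0+2$, then $U(v)=v+2$, and splitting the integral at $v_0+2$ gives $P_1(v)\le\eta+2e^{-2}$. If $v_0+2\le v\le V$, put $q=v-\omega(v)\ge2$. The function $U(w)-w$ is nondecreasing and $\eta$-Lipschitz. So $U(v)-v\le(1+\eta)q$, and $u-\omega(u)\ge q$ on $[v,U(v)]$. Including the tail that is present for $v=V$, we obtain
\[
 P_1(v)\le(1+\eta)qe^{-q}+e^{-2-\eta L}\le(1+\eta)2e^{-2}+\eta/2\le2e^{-2}+\eta .
\]
Since $P\ge2e^{-2}+2\eta$, \eqref{eq:P1} implies \eqref{eq:dual}.

By \eqref{eq:dual}, $\nu([v,V])\ge(1+\eta)\nu([v+\theta,V])$ for $0\le v\le W$. Iteration gives $\nu([v,V])\ge(1+\eta)^{(W-v)/2}$ for $0\le v\le V$. Using \eqref{eq:dual} once more,
\begin{equation}\label{eq:growth}
 \nu([v_0,v_0+\theta))\ge\eta(1+\eta)^{(W-v_0-2)/2}.
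\end{equation}

\proofpart{III}{The energy estimate}
Let $0\le v_0\le W-2$. For $w\le W$ we have $U(w)=w+2<V$, so \eqref{eq:adjoint} reads
\[
 \int_w^{w+2}\Bigl(f(w)-\int_w^yf(v)\dd v\Bigr)t'(y)\dd y=0 .
\]
Multiply by $f(w)$ and integrate over $[v_0,W]$. With $J_y=[y-2,y]\cap[v_0,W]$, Fubini's theorem gives
\begin{equation}\label{eq:energy}
 \int_{v_0}^{W+2}\mathcal Q(y)t'(y)\dd y=0,\qquad
 \mathcal Q(y)=\int_{J_y}f(w)\Bigl(f(w)-\int_w^yf(v)\dd v\Bigr)\dd w .
\end{equation}
For $v_0<y\le W$, the interval $J_y$ ends at $y$ and has length at most $2$. The Cauchy--Schwarz inequality yields
\[
 \mathcal Q(y)=\int_{J_y}f^2-\frac12\Bigl(\int_{J_y}f\Bigr)^2
 \ge\Bigl(\frac1{|J_y|}-\frac12\Bigr)\Bigl(\int_{J_y}f\Bigr)^2\ge0 .
\]
For $v_0+\theta\le y\le v_0+2$ we have $J_y=[v_0,y]$, and $t'(y)\ge e^{-2}t'(v_0)$ by \eqref{eq:convex}. For $W\le y\le W+2$ we have $\mathcal Q(y)\ge-e^{2L+8}$ by \eqref{eq:gronwall}, and $t'(y)\le e^2t'(W+2)$. Thus \eqref{eq:energy} gives
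\[
 e^{-2}t'(v_0)\,\nu([v_0,v_0+\theta))^2\int_\theta^2\Bigl(\frac1y-\frac12\Bigr)\dd y\le2e^{2L+10}\,t'(W+2).
\]
Combine this with \eqref{eq:growth}, and write $u=W+2$. With $C$ depending only on $\eta$ and $L$,
\[
 t'(v)\le C(1+\eta)^{v-u}t'(u)
\]
for $0\le v\le u-4$. After enlarging $C$, \eqref{eq:convex} gives the same bound for $u-4\le v\le u$. Integration over $0\le v\le u$ yields $t(u)-T\le C't'(u)$ for all $u\ge4$. Since $1/t'(u)$ is the value of $-x'/x$ at $t(u)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
We may assume that $0\le\alpha<1$. Let $x$ be a bounded, eventually positive solution. Then $x(\infty)=0$, since otherwise \eqref{eq:integral} would give $\int^\infty tp(t)\dd t<\infty$.

Suppose that $A>2/e^2$. By Proposition~\ref{prop:decay}, $\rho=-x'/x$ satisfies $0<\rho(t)\le C/t$ for $t\ge t_1$, say. Since $x(\tau(t))\ge x(t)$ eventually, we may also assume that $p\le x''/x=\rho^2-\rho'$ there. Integration by parts gives
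\[
 \int_{t_1}^\infty t^\alpha p(t)\dd t\le t_1^\alpha\rho(t_1)+(C^2+\alpha C)\int_{t_1}^\infty t^{\alpha-2}\dd t<\infty,
\]
a contradiction. So $A\le2/e^2$. Theorem~\ref{thm:all} gives $B\le\kappa(A)$, and the first line of \eqref{eq:kappa} applies because $2/e^2<\frac12\log2$.
\end{proof}

\subsection{Sharpness}

The examples alternate between long stretches of constant coefficient, which make $\int^\infty p$ diverge, and stretches on which the equation imitates a first-order one.

\begin{theorem}\label{thm:sharp2}
Let $0\le A\le2/e^2$ and $A\le B\le\kappa(A)$. There are a coefficient $p>0$ with $\int^\infty p=\infty$ and a nondecreasing delayed argument, with data $A,B$, for which \eqref{eq:2} has a positive strictly decreasing solution.
\end{theorem}

\begin{proof}
If $A=0$, use Theorem~\ref{thm:sharp}(i) with $\gamma=0$, $a=0$ and $b=\sqrt{2B}\le\sqrt2$. Assume from now on that $A>0$. By Lemma~\ref{lem:monotone} we may work with $F$.

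\proofpart{I}{Equations with a prescribed solution}
Let $k\ge0$ be continuous on $\mathbb R$ and zero on $(-\infty,0]$. Let $\omega(u)\le u$ be nondecreasing and tend to infinity. Put $\phi(u)=\int_0^uk$ and $t(u)=\int_0^ue^\phi$. Then
\[
 x(t(u))=e^{-u},\qquad\tau(t(u))=t(\omega(u)),\qquad
 p(t(u))=(1+k(u))e^{\omega(u)-u-2\phi(u)}
\]
define an equation \eqref{eq:2} and a positive solution tending to zero. Moreover,
\[
 F(t(u))=\int_{\omega(u)}^u(1+k(y))\Bigl(\int_{\omega(u)}^ye^{\phi(v)-\phi(y)}\dd v\Bigr)e^{\omega(y)-y}\dd y .
\]
Write $F_\omega(u)=\int_{\omega(u)}^ue^{\omega(y)-y}\dd y$. We record two estimates, for $m\in\mathbb N$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $k=m$ on $[\omega(u),u]$, then $F(t(u))\ge F_\omega(u)-1/m$.
\item There is $\delta_m>0$ with the following property. If on $[u-2,u]$ we have $\omega(y)=y-2$ and $0\le k\le m$, and $k$ is $\delta_m$-Lipschitz there, then $F(t(u))\ge2e^{-2}-1/m$.
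\end{enumerate}
In case (a), the product of the first two factors in the integrand is at least $1-e^{-m(y-\omega(u))}$, which gives the claim. For (b), first let $k$ be constant and set $R(y)=\int_0^ye^{-kv}\dd v$. Then $kR=1-R'$, and concavity of $R$ gives
\[
 e^2F(t(u))=\int_0^2(1+k)R=2+\int_0^2R-R(2)\ge2 .
\]
The general case follows because this value of $F$ is a uniformly continuous function of the restriction of $k$, on bounded subsets of $C[u-2,u]$.

\proofpart{II}{A first-order block}
For each $m$ we construct a nondecreasing $\omega_m(u)\le u$, equal to $u-2$ outside a compact interval $I_m$, such that $F_{\omega_m}\ge A-2/m$ everywhere and $F_{\omega_m}\ge B-1/m$ at some point of $I_m$.

Choose $a\in(0,A)$ with $a>A-1/m$. Let $\Phi_{a,B}$ and $\mathcal E$ refer to the first-order kernel, and write $\sigma=\sigma_{a,B}$. Since $B\le\kappa(A)<\kappa(a)$, we have $\varepsilon=1-\mathcal E(a,B)>0$. Put
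\[
 Z(\xi)=\Phi_{a,B}(\xi)+\varepsilon e^{-2\xi/a}.
\]
Then $Z(0)=1$. Because $2/a>e^2$, \eqref{eq:profile} gives $-Z'\ge Z\circ\sigma$ almost everywhere. For the same reason Lemma~\ref{lem:profile}(i) applies with $\lambda=2/a$, and $e^{2\xi/a}Z(\xi)\to\varepsilon$ as $|\xi|\to\infty$.

Set $u=-\log Z(\xi)$ and $\omega(u)=-\log Z(\sigma(\xi))$. Then $\omega$ is nondecreasing on $\mathbb R$. The difference $u-\omega(u)$ is nonnegative and bounded, and tends to $2$ as $|u|\to\infty$. Also
\[
 F_\omega(u)=\int_{\sigma(\xi)}^\xi\frac{-Z'(y)}{Z(\sigma(y))}\dd y\ge\xi-\sigma(\xi).
\]
The right side is at least $a$, and equals $B$ at $\xi=B$.

Let $\omega_m=\omega$ on $[-L,L]$. Extend it by $\min\{u-2,\omega(-L)\}$ to the left and by $\max\{u-2,\omega(L)\}$ to the right. As $L\to\infty$, $\omega_m\to\omega$ and $F_{\omega_m}\to F_\omega$ uniformly. So a large $L$, with $I_m=[-L-1,L+1]$, has the required properties.

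\proofpart{III}{Assembly}
We define $k$ on $[0,\infty)$ in consecutive stages $m=1,2,\dots$. In stage $m$, it rises from $0$ to $m$ with slope $\delta_m$. It stays equal to $m$ on an interval containing a translate of $I_m$, with a margin of length $4$ on each side. It then returns to $0$ with slope $-\delta_m$. On the translate of $I_m$, let $\omega(u)-u$ be the corresponding translate of $\omega_m(u)-u$; elsewhere let $\omega(u)=u-2$.

The stage ends with an interval on which $k=0$, so that $p$ is a positive constant. We make this interval of length at least $2$, and so long that it contributes at least $1$ to $\int p\dd t$. Thus $\int^\infty p=\infty$.

At every point of stage $m$, either (a) or (b) applies, and (a) applies on the translate of $I_m$. Hence $\liminf F\ge A$ and $\limsup F\ge B$.

\proofpart{IV}{Adjustment of the limits}
For $c>0$, define $\tau_c(t)<t$ by $\int_{\tau_c(t)}^t(s-\tau_c(t))p(s)\dd s=c$. This function is increasing. Choose $t_j\uparrow\infty$ so that each $(t_j,t_{j+1})$ contains a point $s_j$ with $\tau(s_j)\ge t_j$ and $F(s_j)\ge B-1/j$. Put
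\[
 \widetilde\tau(t)=\max\Bigl\{0,\ \tau(t),\ \tau_B(t),\ \sup_{t_j\le t}\tau_A(t_j)\Bigr\}.
\]
This delayed argument is nondecreasing. For large $t$ and $j$, the corresponding function $\widetilde F$ satisfies
\[
 \min\{F(t),A\}\le\widetilde F(t)\le B,\qquad\widetilde F(t_j)\le A,\qquad\widetilde F(s_j)\ge B-1/j .
\]
So its lower and upper limits are exactly $A$ and $B$. Finally, $\widetilde\tau\ge\tau$ and \eqref{eq:integral} show that $x$ satisfies the hypothesis of Lemma~\ref{lem:super} for $\widetilde\tau$. That lemma supplies the solution.
\end{proof}

\begin{remark}
The energy estimate is specific to $n=2$. For $n\ge3$ and $\int^\infty p=\infty$, we have not determined the largest value of $A$ compatible with nonoscillation. Theorems~\ref{thm:all} and~\ref{thm:sharp}(i) place it between $(n/e)^n/n!$ and $1/e$.
\end{remark}

\end{document}
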